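\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\bf R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\smallskip\noindent\ignorespaces}
\newcommand{\parttitle}[1]{\par\vskip 9mm\noindent #1\par\nopagebreak\vskip 3mm}

\begin{document}
\title{A short proof of the Meyer--Werner formula\\ for Santal\'o-regions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Meyer and Werner showed that the affine surface area of a convex body $K$ in
$\R^n$ can be recovered from the volumes of its Santal\'o-regions. We give a short
proof of their formula for arbitrary $K$. It rests on an elementary estimate for the
integral of the volume of the polar body, and on the observation that, near almost
every boundary point, the rescaled polar bodies converge to an ellipsoid.
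\end{abstract}

\vskip 8mm
Let $K$ be a convex body in $\R^n$ and let $K^y=(K-y)^0$ be its polar with respect to
an interior point $y$. The Santal\'o-regions of $K$ are the sets
$$S(K,t)=\Big\{y\in \mbox{int}(K):\ \frac{|K||K^y|}{v_n^2}\le t\Big\},$$
where $|\cdot|$ is volume and $v_n$ is the volume of the Euclidean unit ball. They
exhaust the interior of $K$ as $t\to\infty$. Meyer and Werner ([M-W], Theorem 10)
proved, with no assumption on the boundary, that the remaining volume is governed by
the affine surface area of $K$.

Their proof follows the scheme which Sch\"utt and Werner [S-W] devised for floating
bodies. The volume difference is written as an integral over $\partial K$. The
integrand is dominated by a negative power of the radius of the largest ball in $K$
touching $\partial K$ at the given point, and the integrability of this power is a
theorem of [S-W]. The limit of the integrand is found by placing $K$ between two
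bodies made of spherical caps and cones and computing their polars. Points of zero
curvature are treated separately. Werner [W] gave an axiomatic version, which covers
several constructions at once and works with balls, but needs the same majorant and
the same distinction of cases.

The proof below needs no majorant, no comparison bodies and no distinction of cases
according to the curvature. In the first part we bound the integral of $|K^y|$ over
$(1-\eps)K$, using only the nearest point map of $K$.

In the second part we prove the formula. By the first part and Markov's inequality,
only a thin shell along $\partial K$ matters. In the shell we integrate an indicator
function, so bounded convergence applies. Its limit is obtained by solving one
quadratic equation. The limit of $|K^y|$ that we need (Lemma 4) is implicit in
[M-W], Lemma 13. The same limit for the volume density of the Hilbert metric was
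proved by Berck, Bernig and Vernicos ([B-B-V], Proposition 2.8) by comparison with
paraboloids. Work related to the first part is discussed in Remark 2.

\vskip 5mm
We place the origin at any interior point of $K$. We write $\ip{\cdot}{\cdot}$ and
$\|\cdot\|$ for the Euclidean inner product and norm, $B(0,r)$ for the ball of radius
$r$ about $0$, and $h_L$ for the support function of $L$. On the boundary of a convex
body, $\mu$ is the surface measure and $N(x)$ is the outer unit normal, which is
unique $\mu$-almost everywhere. Three classical facts will be used.

\medskip
(a) {\it Polar coordinates.} If $L$ is a convex body with $0\in\mbox{int}(L)$ and
$F\ge0$ is a Borel function, then
$$\int_{\R^n}F(y)\,dy=\int_{\partial L}\int_0^\infty F(rx)\,r^{n-1}\,dr\,
\ip{x}{N(x)}\,d\mu(x).$$

(b) {\it Continuity of volume} ([Sch], Section 1.8). If $L_j$ and $L$ are non-empty
compact convex sets and $h_{L_j}\to h_L$ pointwise, then $L_j\to L$ in the Hausdorff
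metric and $|L_j|\to|L|$. The set $L$ may have empty interior.

\medskip
(c) {\it Alexandrov's theorem} ([A]; see [Sch], Chapter 2). For $\mu$-almost every
$x\in\partial K$ the following holds, with $N=N(x)$. In a neighbourhood of $x$, the
body $K$ coincides with $\{x+z+sN:\ z\in N^\perp,\ s\le -f(z)\}$, where, in suitable
orthonormal coordinates on $N^\perp$,
$$f(z)=\tfrac12Q(z)+o(\|z\|^2),\qquad Q(z)=\sum_{i=1}^{n-1}k_iz_i^2,\qquad k_i\ge0.$$

We call such a point $x$ normal. The generalized Gaussian curvature at $x$ is
$\kappa(x)=k_1\cdots k_{n-1}$, and the affine surface area of $K$ is
$$as(K)=\int_{\partial K}\kappa(x)^{\frac1{n+1}}\,d\mu(x).$$

\parttitle{I. AN INTEGRAL ESTIMATE FOR POLAR VOLUMES}

The idea is to compute $|K^y|$ by looking from $y$ towards the points of a fixed
sphere around $K$, and then to integrate first with respect to $y$.

\head{Proposition 1}
{\it Let $n\ge2$ and let $K$ be a convex body in $\R^n$ with $0\in\mbox{\rm int}(K)$.
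There is a constant $C=C(K)$ such that for all $0<\eps<1$}
$$\int_{(1-\eps)K}|K^y|\,dy\le C\,\eps^{-\frac{n-1}2}.$$

\head{Proof}
Choose $\alpha>0$ and $R>1$ with $B(0,\alpha)\subseteq K\subseteq B(0,R-1)$, and put
$\Sigma=\partial B(0,R)$. Let $y\in(1-\eps)K$. We apply (a) to $L=B(0,R)-y$ and to
the indicator function of $K^y=\{\xi: h_{K-y}(\xi)\le1\}$. This gives
\begin{equation}\label{polar}
|K^y|=\frac1n\int_\Sigma\frac{\ip{u-y}{u/R}}{h_{K-y}(u-y)^n}\,d\mu(u)
\le\frac{2R}n\int_\Sigma\frac{d\mu(u)}{h_{K-y}(u-y)^n}.
\end{equation}

Fix $u\in\Sigma$. Let $q$ be the point of $K$ nearest to $u$ and let
$e=(u-q)/\|u-q\|$. We give $y$ the orthogonal coordinates $(z,s)$ defined by
$$q-y=z+se,\qquad z\in e^\perp.$$
Since $e$ is an outer normal of $K$ at $q$, we have $s\ge0$. As $q\in K$ and
$\|u-q\|\ge1$,
\begin{equation}\label{near}
h_{K-y}(u-y)\ge\ip{q-y}{u-y}=\|q-y\|^2+s\|u-q\|\ge\|z\|^2+s.
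\end{equation}
Also $K-y\supseteq\eps K\supseteq B(0,\alpha\eps)$ and $\|u-y\|\ge1$, so that
$h_{K-y}(u-y)\ge\alpha\eps$. Taking the mean of the two bounds, we get
$$\int_{(1-\eps)K}\frac{dy}{h_{K-y}(u-y)^n}
\le\int_{\R^{n-1}}\int_0^\infty\frac{2^n\,ds\,dz}{(\alpha\eps+\|z\|^2+s)^n}
=c_n\,(\alpha\eps)^{-\frac{n-1}2},$$
where
$$c_n=\frac{2^n}{n-1}\int_{\R^{n-1}}\frac{dz}{(1+\|z\|^2)^{n-1}}<\infty.$$
This bound does not depend on $u$. The proposition follows from (\ref{polar}) and
Fubini's theorem. \hfill$\Box$

\head{Remark 2}
(i) Projecting an enclosing sphere onto $K$ by the nearest point map is the device of
Dudley [D] and of Bronshtein and Ivanov [B-I] for approximation by polytopes. Without
the term $s\|u-q\|$, the lower bound in (\ref{near}) is Carlier's form of the
Fenchel--Young inequality [C], applied to the convex indicator function of $K$.

\smallskip
(ii) The integral in Proposition 1 is $v_n$ times the Holmes--Thompson volume of a
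ball in the Funk geometry of $K$. For smooth bodies of positive curvature its order
is exactly $\eps^{-\frac{n-1}2}$, and for unconditional bodies Faifman found the
sharp upper bound (see [F] for both statements). For general bodies the exponent
corresponds to the bound $n-1$ on the volume entropy of Hilbert geometries, proved by
other methods by Tholozan [T] and by Vernicos and Walsh [V-W]. None of these results
is used here.

\parttitle{II. THE LIMIT FORMULA FOR THE AFFINE SURFACE AREA}

We can now prove the theorem of Meyer and Werner.

\head{Theorem 3}
{\it For every convex body $K$ in $\R^n$,}
$$\lim_{t\to\infty}t^{\frac2{n+1}}\big(|K|-|S(K,t)|\big)
=\frac12\Big(\frac{|K|}{v_n}\Big)^{\frac2{n+1}}as(K).$$

\medskip
Besides Proposition 1 we need one lemma, which is proved after the theorem.

\head{Lemma 4}
{\it Let $0\in\mbox{\rm int}(K)$ and let $x\in\partial K$ be a normal point. Then}
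$$\lim_{\eps\to0^+}\eps\Big(\frac{|K^{(1-\eps)x}|}{v_n}\Big)^{\frac2{n+1}}=g(x),
\qquad\mbox{\it where}\quad g(x)=\frac{\kappa(x)^{\frac1{n+1}}}{2\ip{x}{N(x)}}.$$

\head{Proof of Theorem 3}
If $n=1$, we may take $K=[-a,a]$. Then $|S(K,t)|=2a\sqrt{1-1/t}$ for $t\ge1$ and
$as(K)=2$, so both sides equal $a$. Let $n\ge2$ and put
$$\delta=\Big(\frac{|K|}{tv_n}\Big)^{\frac2{n+1}},\qquad
D_\delta=\mbox{int}(K)\setminus S(K,t)
=\big\{y\in\mbox{int}(K):|K^y|>v_n\delta^{-\frac{n+1}2}\big\}.$$
The assertion is that $|D_\delta|/\delta\to\frac12as(K)$ as $\delta\to0$. We fix
$M>0$ and, for $\delta<1/M$, cut $D_\delta$ along the boundary of $(1-M\delta)K$.

For the inner part, Markov's inequality and Proposition 1 give
\begin{equation}\label{inner}
\frac{|D_\delta\cap(1-M\delta)K|}{\delta}
\le\frac{\delta^{\frac{n-1}2}}{v_n}\int_{(1-M\delta)K}|K^y|\,dy
\le\frac C{v_n}\,M^{-\frac{n-1}2}.
\end{equation}

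For the outer part, (a) with $L=K$ and $r=1-\delta s$ gives
$$\frac{|D_\delta\setminus(1-M\delta)K|}{\delta}
=\int_{\partial K}\int_0^M{\bf 1}_{D_\delta}\big((1-\delta s)x\big)\,
(1-\delta s)^{n-1}\,ds\,\ip{x}{N(x)}\,d\mu(x).$$
The point $(1-\delta s)x$ lies in $D_\delta$ if and only if
$$\delta s\,\Big(\frac{|K^{(1-\delta s)x}|}{v_n}\Big)^{\frac2{n+1}}>s.$$
If $x$ is normal and $s>0$ is fixed, the left side tends to $g(x)$ by Lemma 4. So the
indicator tends to $1$ when $s<g(x)$ and to $0$ when $s>g(x)$. By bounded convergence,
\begin{equation}\label{outer}
\lim_{\delta\to0}\frac{|D_\delta\setminus(1-M\delta)K|}{\delta}
=I_M:=\int_{\partial K}\min\{M,g(x)\}\,\ip{x}{N(x)}\,d\mu(x).
\end{equation}

From (\ref{inner}) and (\ref{outer}),
$$I_M\le\liminf_{\delta\to0}\frac{|D_\delta|}\delta
\le\limsup_{\delta\to0}\frac{|D_\delta|}\delta\le I_M+\frac C{v_n}\,M^{-\frac{n-1}2}.$$
As $M\to\infty$, the last term tends to $0$, and $I_M$ increases to $\frac12as(K)$ by
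monotone convergence. This proves the theorem. (The case $M=1$ shows that the limit is
finite.) \hfill$\Box$

\head{Proof of Lemma 4}
Let $N$, $f$ and $Q$ be as in (c). Write $x=x'+bN$ with $x'\in N^\perp$ and
$b=\ip xN>0$. Let $A_\eps$ be the symmetric linear map
$$A_\eps(z+sN)=\sqrt\eps\,z+\eps sN\qquad(z\in N^\perp,\ s\in\R),$$
and put $E_\eps=A_\eps\big(K^{(1-\eps)x}\big)$. Then
$|E_\eps|=\eps^{\frac{n+1}2}|K^{(1-\eps)x}|$. We show that $E_\eps$ converges to an
ellipsoid.

Fix $w=z+sN$. The support function of a polar body is the gauge of the body. Hence,
for $\lambda>0$, the inequality
$h_{E_\eps}(w)=h_{K^{(1-\eps)x}}(A_\eps w)\le\lambda$ holds if and only if $K$
contains the point
$$(1-\eps)x+\frac{A_\eps w}\lambda
=x+\Big(\frac{\sqrt\eps\,z}\lambda-\eps x'\Big)+\eps\Big(\frac s\lambda-b\Big)N.$$
For fixed $\lambda$ this point tends to $x$ as $\eps\to0$. So, by (c), for small
$\eps$ it lies in $K$ if and only if
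$$b-\frac s\lambda-\frac1\eps f\Big(\frac{\sqrt\eps\,z}\lambda-\eps x'\Big)\ge0.$$
The left side tends to $\lambda^{-2}\big(b\lambda^2-s\lambda-\frac12Q(z)\big)$. Since
$Q(z)\ge0$, this limit is negative for $0<\lambda<\lambda_0$ and positive for
$\lambda>\lambda_0$, where $\lambda_0\ge0$ is the larger root of the quadratic.
Therefore
$$\lim_{\eps\to0}h_{E_\eps}(w)=\lambda_0
=\frac s{2b}+\Big(\frac{s^2}{(2b)^2}+\sum_{i=1}^{n-1}\frac{k_i}{2b}\,z_i^2\Big)^{1/2}.$$
As a function of $w$, this is the support function of the ellipsoid with centre
$\frac1{2b}N$ and semi-axes
$$\frac1{2b},\quad\sqrt{\frac{k_1}{2b}},\quad\dots,\quad\sqrt{\frac{k_{n-1}}{2b}},$$
some of which may be zero. By (b),
$$\lim_{\eps\to0}\eps^{\frac{n+1}2}|K^{(1-\eps)x}|=\lim_{\eps\to0}|E_\eps|
=\frac{v_n\sqrt{\kappa(x)}}{(2b)^{\frac{n+1}2}}=v_n\,g(x)^{\frac{n+1}2},$$
which is the assertion. \hfill$\Box$

\end{document}
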